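\documentclass[aps,floats]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\stmt}[1]{\medskip\noindent{\bf #1.}\ }
\newcommand{\pf}{\smallskip\noindent{\it Proof.}\ }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title{Networks of critical quantum Ising chains: \\ the dynamical exponent counts the loops and the free ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Critical quantum Ising chains of $N$ spins are placed on the edges of a finite connected graph and joined at junctions of three or more chains, with arbitrary positive junction couplings and transverse fields. We prove that the energy gap is $\Delta_N=N^{-z+o(1)}$ with $z=n_{\rm loop}+n_{\rm end}/2$, where $n_{\rm loop}$ is the number of independent loops and $n_{\rm end}$ the number of free ends. In particular the exponents $z=M/2$ for the star and $z=M-1$ for the watermelon of $M$ chains, previously derived by approximate methods, are exact for every junction strength. The proof combines a sum rule for the surface magnetization of one chain in a time-dependent boundary field with a renormalization of the random-cluster representation in which all errors are bounded.
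\end{abstract}

\maketitle

\section{Introduction}

The quantum Ising chain reduces to free fermions \cite{pfeuty}. At criticality, the gap of a chain of $n$ spins is of order $1/n$. If one end spin is frozen, the magnetization at the other end is exactly \cite{peschel}
\begin{equation}
m^{surf}(n)=n^{-1/2}. \label{msurf}
\end{equation}
When three or more chains meet, the fermions interact and this solution is lost.

We consider a finite connected graph, with loops and multiple edges allowed. Its vertices are $n_{\rm end}$ free ends, of degree one, and $n_{\rm jun}\ge1$ junctions $v$, of degrees $M_v\ge3$. The number of independent loops is $n_{\rm loop}=\#\text{edges}-\#\text{vertices}+1$. We put one spin on each junction and a chain of $N$ spins on each edge, with Hamiltonian
\begin{equation}
H=-\sum_i h(i)\sigma^x(i)-\sum_{\langle i,i'\rangle}J(i,i')\sigma^z(i)\sigma^z(i').
\end{equation}
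Inside the chains $h=J=1$. The fields on the junction spins and the couplings that touch them are arbitrary positive numbers independent of $N$. Let $\Delta_N=E_1-E_0$.

\stmt{Theorem}{\it There are constants $c,C>0$, depending on the graph and the junction parameters, such that for large $N$}
\begin{equation}
\frac{c\,N^{-z}}{(\ln N)^{n_{\rm jun}/2}}\le\Delta_N\le N^{-z}e^{C(\ln\ln N)^2},
\qquad z=n_{\rm loop}+\frac{n_{\rm end}}2=1+\sum_v\Big(\frac{M_v}2-1\Big). \label{main}
\end{equation}

The two forms of $z$ agree because the degrees add up to twice the number of edges. Earlier work is of two kinds.

(i) Perturbative renormalization predicts that a junction of more than two chains orders at bulk criticality \cite{itb,cardy}, and Tsvelik related three chains to the two-channel Kondo model \cite{tsvelik}. Monthus \cite{monthus} obtained $z=M/2$ for the star and $z=M-1$ for the watermelon from an approximate real-space renormalization. The first value agrees with the strong-coupling expansion of Igl\'oi, Turban and Berche \cite{itb}.

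(ii) On the rigorous side, Bj\"ornberg showed that junctions do not move the critical point \cite{bjstar}. Duminil-Copin, Garban and Tassion proved that the classical Ising model on three glued half-planes orders along the gluing line when the couplings on that line are large enough \cite{dgt}. Our scheme of bridging an isolated bad box is modelled on theirs. These works do not determine the gap.

We know of no earlier proof of the two exponents of \cite{monthus}, even for strong junctions, and of no earlier formula for a general graph. The random chains also studied in \cite{monthus} are not treated here.

Section \ref{s:rc} recalls the random-cluster representation, and Section \ref{s:chain} studies one chain in a boundary field. Section \ref{s:star} renormalizes the star junction. The upper and lower bounds of Eq.~(\ref{main}) are proved in Sections \ref{s:up} and \ref{s:low}, and Section \ref{s:end} concludes.

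\section{Random-cluster representation}\label{s:rc}

In imaginary time each spin becomes a line. The line of a junction spin is called its spine. A configuration $\omega$ consists of Poisson cuts on the lines (rate $h$) and Poisson bridges between neighbouring lines (rate $2J$), reweighted by a factor $2$ per cluster. Independent uniform signs on the clusters give the path measure of $\sigma^z$ \cite{bg}. A free boundary in time corresponds to the state with all $\sigma^x=1$, and infinite time gives the ground state. A field $f\ge0$ along a line is a coupling to an extra spin, called a ghost.

We use five known tools. Those proved for classical Ising graphs pass to continuous time by the Trotter limit.

(T1) {\it Monotonicity} \cite{bg}. The measures satisfy the FKG inequality. They increase with the couplings and with the boundary wiring, and decrease with the transverse fields. Given the outside of a region, the inside follows the measure with the induced wiring. Hence the restrictions to disjoint regions dominate independent free samples, and are dominated by independent wired samples. Likewise, if a known cluster occupies a set of times $\theta$ on the end line of a chain, the continuation of the chain dominates a chain coupled to a ghost by the field $\eta1_\theta$, for any $\eta\le1$.

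(T2) {\it Seams.} The expectation of $\prod_{i\in A}\sigma^x(i)$ at time $t$ is the probability that no cycle of $\omega$ crosses $A\times\{t\}$ an odd number of times. Here a ghost counts as a vertex. By (T1), this probability decreases when the region is enlarged or a positive field is increased.

(T3) {\it The Ding--Song--Sun inequality} \cite[Corollary 1.3]{dss}. For a ferromagnet in fields of arbitrary signs, the covariance of two spins is at most their correlation in zero field.

(T4) {\it Pfaffian formula} \cite{gbk}. In zero field, the correlation of spins listed in order around the outer face of a planar graph is the Pfaffian of their pair correlations.

(T5) {\it Box crossing} \cite[Theorem 1.5 and Section 5]{dclm}. The critical chain is self-dual. A rectangle of fixed shape is crossed in either direction by a dual path with probability at least $c$, whatever the boundary condition at a distance proportional to its size.

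Let $\mathcal N$ be the number of spins. Let $\PP(0\leftrightarrow t)$ be the ground-state probability that a cluster meets both times $0$ and $t$. Then
\begin{equation}
\PP(0\leftrightarrow t)\le\mathcal N^2e^{-\Delta_Nt},\qquad \Delta_N=-\lim_{t\to\infty}t^{-1}\ln\PP(0\leftrightarrow t). \label{gap}
\end{equation}
The inequality follows from the spectral representation of $\langle\sigma^z(i,0)\sigma^z(i',t)\rangle$. For the limit, let $\psi=\psi_1/\psi_0$ be the ratio of the two lowest eigenfunctions. Its autocovariance is proportional to $e^{-\Delta_Nt}$. The functions $A\sum_i\sigma^z(i)\pm\psi$ are increasing for large $A$, so FKG bounds this autocovariance by $A^2\mathcal N^2\PP(0\leftrightarrow t)$.

Below, $c$ and $C$ may change from line to line. A quantity is {\it negligible} if it is smaller than every inverse power of the length under consideration.

\section{Single chain in a time-dependent boundary field}\label{s:chain}

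\subsection{Observables and elementary bounds}

Take a critical chain $i=1,\dots,n$ in a finite time window $W$ with free boundaries. Add the term $-f(t)\sigma^z(1)$, where $f$ is bounded and of arbitrary sign, and let $Z[f]$ be the partition function. We define
\begin{equation}
m(t)=\langle\sigma^z(n)\rangle_t,\qquad
u(t)=\Big\langle\prod_{i=1}^n\sigma^x(i)\Big\rangle_t=\frac{Z[\,{\rm sgn}(\cdot-t)f\,]}{Z[f]}.
\end{equation}
For $f\ge0$ we have $0<u\le1$. By monotonicity in the field and Eq.~(\ref{msurf}), $|m(t)|\le n^{-1/2}$ for every $f$.

In zero field, the autocorrelation of an end spin is at most its ground-state value
\begin{equation}
G(t)=\frac4{2n+1}\sum_{q=1}^n\cos^2\vartheta_q\,e^{-4|t|\sin\vartheta_q}\le\frac{Ce^{-c|t|/n}}{1+|t|},\qquad\vartheta_q=\frac{(2q-1)\pi}{2(2n+1)}.
\end{equation}
By (T3), the autocorrelation of $\sigma^z(n)$ in any field $f$ is therefore at most
\begin{equation}
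K_n(t)=\frac C{1+|t|}+\frac1n.
\end{equation}
For $f\ge0$ and $t_1<t_2<t_3$, let $\rho_3$ be the probability that the line $n$ is connected to the ghost at these three times. It is at most the three-spin correlation, so (T4) gives
\begin{equation}
\rho_3\le n^{-1/2}\big[K_n(t_2-t_1)+K_n(t_3-t_2)\big]. \label{three}
\end{equation}

Finally let $Y=\int_I\sigma^z(n,t)\,dt$. By (T3), the second derivative of $\ln\langle e^{\xi Y}\rangle$ is at most $|I|\int G\le C|I|\ln n$ for all real $\xi$. By Jensen's inequality, the resulting Gaussian bound also holds for any conditional expectation $Y'$ of $Y$. Thus for $|I|\ge n\ln^3n$ and fixed $\delta>0$,
\begin{equation}
\PP\Big(\Big|Y'-\int_Im\Big|>\delta|I|n^{-1/2}\Big)\le2e^{-c\delta^2\ln^2n}. \label{conc}
\end{equation}
For $f\ge0$, one such $Y'$ is the length of the part of $\{n\}\times I$ connected to the ghost.

\subsection{Sum rule for the surface magnetization}

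The first part of the next lemma says that the bound $|m|\le n^{-1/2}$ is nearly attained whenever $u$ is small, whatever the signs of $f$. The function $F$ in its proof is an operator form of Smirnov's primitive of the squared fermionic observable \cite{smirnov}, which was adapted to the quantum chain in \cite{bjferm,li}.

\stmt{Lemma 1}{\it (i) For any real $f$, and for $t$ at distance $r$ from the ends of $W$,
\begin{equation}
n\,m(t)^2\ge1-\frac Cn\int_Wu^2-4ne^{-r/n}. \label{sumrule}
\end{equation}
(ii) If $f\ge0$ and $W=[-T,T]$ with $T\ge n$, then}
\begin{equation}
\int_{-T/2}^{T/2}fu\le C\int_{-T}^Tm. \label{linear}
\end{equation}

\pf Let $a_i(t)$ and $b_i(t)$ be the expectations of the real operators $\sigma^z(i)\prod_{i'>i}\sigma^x(i')$ and $\sigma^z(i)\prod_{i'\ge i}\sigma^x(i')$. Then $a_n=m$. Set $a_0=fu$ and $b_{n+1}=0$. Commutation with the Hamiltonian gives
\begin{equation}
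\dot u=-2fb_1,\qquad\dot a_i=2(b_i-b_{i+1}),\qquad\dot b_i=2(a_i-a_{i-1})\qquad(1\le i\le n). \label{eom}
\end{equation}
At the ends of $W$ we have $u=1$ and $a_i=\pm b_i=\langle\sigma^z(i)\rangle$. We write $\mathcal Lg_i=\frac14\ddot g_i+g_{i+1}-2g_i+g_{i-1}$.

(i) Let $F_i=u^2+\sum_{i'=1}^i(a_{i'}^2-b_{i'}^2)$. Equation (\ref{eom}) gives $\dot F_i=-4a_ib_{i+1}$ and
\[
\mathcal LF_i=(a_{i+1}-a_i)^2+(b_{i+1}-b_i)^2\ge0\qquad(1\le i\le n-1).
\]
All $F_i$ equal $1$ at the ends of $W$, and $\dot F_n=0$. So $F_n=1$ at all times, while $F_0=u^2$.

Let $\Phi\ge0$ be the bounded solution of $\mathcal L\Phi=0$ on the infinite strip with $\Phi_0=u^21_W$ and $\Phi_n=0$. At frequency $4\sinh(\alpha/2)$, the Fourier multiplier from $\Phi_0$ to $\Phi_{n-1}$ is $\sinh\alpha/\sinh n\alpha$. Its integral over the frequency is at most $Cn^{-2}$, so $\Phi_{n-1}\le Cn^{-2}\int_W u^2$.

Take $W=[-T,T]$ and $\kappa=4\sin(1/2n)\ge1/n$. The function
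\[
\frac in+\Phi_i(t)+2\cos\Big(\frac in\Big)\frac{\cosh\kappa t}{\cosh\kappa T}
\]
is annihilated by $\mathcal L$ and is at least $F$ on the boundary. By the maximum principle it bounds $F$ everywhere. Equation (\ref{sumrule}) follows from this bound at $i=n-1$, because $m^2\ge a_n^2-b_n^2=1-F_{n-1}$.

(ii) Equation (\ref{eom}) gives $\mathcal La_i=0$ for $1\le i\le n$, with the convention $a_{n+1}=a_n$. Put $\kappa=\pi/2T$ and $\bar a_i=\int a_i(t)\cos\kappa t\,dt$. Integrating by parts and using $a_i(\pm T)\ge0$, we get
\[
\bar a_{i-1}\le(2+\kappa^2/4)\bar a_i-\bar a_{i+1}.
\]
Write $2+\kappa^2/4=2\cosh\alpha$, so that $\alpha\le1/n$. The fundamental solution $\sinh(\alpha i)/\sinh\alpha$ of this recursion is nonnegative. Hence $\bar a_0\le\bar a_n\cosh(\alpha(n+\frac12))/\cosh(\alpha/2)\le C\bar a_n$. \epf

\subsection{Weak positive fields}

We now allow site $n$ to be coupled, through a field $f'\ge0$, to a second ghost $g'$ whose sign is free. For $f\ge0$ define
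\begin{equation}
\Lambda[f](t)=\iint_{t_1<t<t_2}f(t_1)f(t_2)K_n(t_2-t_1)\,dt_1dt_2.
\end{equation}

\stmt{Lemma 2}{\it (i) If $0\le f_0\le f$, then $u[f]\ge u[f_0]\,e^{-2(\Lambda[f]-\Lambda[f_0])}$. In particular $u[f]\ge e^{-2\Lambda[f]}$.

(ii) Let $m'(t)$ be the magnetization of site $1$ produced by $f'$ alone, with $g'=+$. If $f$ couples site $1$ to a ghost $g$, then}
\begin{equation}
\langle gg'\rangle\ge\int f\,m'\,e^{-2\Lambda[f]}\,dt. \label{link}
\end{equation}

\pf (i) Split $f=f_-+f_+$ at time $t$, so that $-\ln u=\ln Z[f_++f_-]-\ln Z[f_+-f_-]$. The derivative with respect to $f_+(t_2)$ is the difference between the magnetizations at $(1,t_2)$ in these two fields. Interpolating between the fields and using (T3), it is at most $2\int f_-(t_1)K_n(t_2-t_1)dt_1$. Since $Z$ is even, the same holds with $f_+$ and $f_-$ exchanged. Now integrate from $f_0$ to $f$.

(ii) Let $X=\int f\sigma^z(1)\,dt$. Then $\langle gg'\rangle=\langle g'\sinh X\rangle/\langle\cosh X\rangle$, with averages taken at $f=0$. Expand the numerator in powers of $f$, and expand each Pfaffian (T4) along the row of $g'$. If $g'$ is paired with time $t$, the sign is $-1$ to the number of earlier times. This amounts to replacing $f$ by ${\rm sgn}(\cdot-t)f$ in the remaining factor. Hence $\langle gg'\rangle=\int fm'u\,dt$, and (i) applies. \epf

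\section{Renormalization of the star junction}\label{s:star}

\subsection{Good boxes}

Fix $M\ge3$. Consider a star with $M$ arms of $L$ spins and free ends, with central field $h_*$ and all junction couplings equal to $J_*$. We set
\begin{equation}
\lambda=\ln L,\qquad\tau=\tau_L=L\lambda^3,\qquad I_j=[j\tau,(j+1)\tau],\qquad\delta=\frac1{32M}.
\end{equation}
The {\it mass} of a set on arm $p$ and interval $I_j$ is $\sqrt L/\tau$ times the length of time in $I_j$ during which the end of arm $p$ belongs to the set. A cluster is {\it heavy} on $I_j$ if it meets the spine and has mass at least $3/4$ on $I_j$ on every arm.

The configuration is {\it regular} on $I_j$ if the union of all clusters meeting the spine has mass at most $1+\delta$ on $I_j$ on every arm. This fails with negligible probability: wire the spine, and use $m\le L^{-1/2}$ and Eq.~(\ref{conc}). On a regular interval there is at most one heavy cluster, which we call $\mathcal C_j$.

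The box $\mathcal B_j$ is the star in the window $[(j-1)\tau,(j+3)\tau]$. It is {\it good} if the configuration restricted to it has a cluster heavy on both $I_j$ and $I_{j+1}$, and {\it bad} otherwise. Being good is an increasing event, and on regular intervals it implies $\mathcal C_j=\mathcal C_{j+1}$. Boxes whose indices differ by at least $4$ do not overlap.

Let $\varepsilon(L)$ be the probability that a box is bad under its own free measure. The aim of this section is the bound
\begin{equation}
\varepsilon(L)\le L^{1-M/2}e^{C(\ln\ln L)^2}. \label{eps}
\end{equation}

\subsection{Initial condition of the flow}

Let $P_p$ be the product of the $\sigma^x$ on arm $p$. We first treat two arms, where the model is still free.

\stmt{Lemma 3}{\it For two arms of $d$ spins in the window $[-d^2,d^2]$, one has $\langle P_1\rangle_{t=0}\le Cd^{-c}$.}

\pf We start with the ground state. There are $4d+2$ Majorana operators. Their tridiagonal hopping matrix $\mathcal T$ has all amplitudes equal to $1$, except the three central ones $J_*,h_*,J_*$. Up to phases, their correlations are given by the orthogonal matrix $O={\rm sgn}\,\mathcal T$, and $P_1$ is the product over the set $A$ of the last $2d$ indices. Wick's theorem and Hadamard's inequality give
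\[
\langle P_1\rangle^2=|\det O_{AA}|\le\exp\Big(-\frac12\sum_{x\notin A,\ y\in A}O_{xy}^2\Big).
\]
Take $x\le2d$ and $y\in A$, with $y-x$ odd and at most $d$. Write $O$ as the integral of the resolvent along the imaginary axis. The formula for the inverse of a tridiagonal matrix gives
\[
|O_{xy}|=\frac2\pi J_*^2h_*\int_0^\infty\frac{D_{<x}(w)D_{>y}(w)}{D(w)}\,dw.
\]
Here $D$, $D_{<x}$ and $D_{>y}$ belong to the whole matrix and to its two outer blocks. They obey $D_{q+1}=wD_q+t_q^2D_{q-1}$, where the $t_q$ are the hopping amplitudes. The outer blocks are uniform. Moreover $D$ is at most a constant times its uniform value, since it is affine in each $t_q^2$ with nonnegative coefficients.

For a uniform block of size $q$ and $w=2\sinh\vartheta$,
\[
D_q=\frac{e^{(q+1)\vartheta}+(-1)^qe^{-(q+1)\vartheta}}{2\cosh\vartheta}.
\]
So the integrand is at least $ce^{-(y-x)\vartheta}$ for $1/d\le\vartheta\le1$. Hence $|O_{xy}|\ge c/(y-x)$, the sum of squares is at least $c\ln d$, and $\langle P_1\rangle\le Cd^{-c}$ in the ground state.

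The entries of $\mathcal T^{-1}$ are bounded, so this chain has a gap of at least $c/d$. Reveal the clusters that meet $|t|\ge d^2$. By Eq.~(\ref{gap}), for large $d$ they avoid $t=0$ with probability at least $1/2$. The remaining region is then a subset of the window and carries the free measure. By (T2), the value in the window is at most twice the ground-state value. \epf

\stmt{Lemma 4}{\it For every $M\ge3$ and $h_*,J_*>0$ there is $c_0>0$ such that $\varepsilon(L)\le L^{-c_0}$ for large $L$.}

\pf Work in $\mathcal B_0$ and condition on the spin trajectory $s(t)$ of the spine. The arms are then independent chains in the same field $f=J_*s$. They share the same functions $u_s$ and $m_s$, and
\begin{equation}
\EE\,u_s(t)^2=\langle P_1P_2\rangle_t.
\end{equation}
By (T2), the right side increases if we delete all arms except $1$ and $3$. This step is the reason for assuming $M\ge3$. If $t$ is at distance $r$ from the ends of the box, Lemma 3 with $d=\lfloor\sqrt r\rfloor$ gives $\EE u_s(t)^2\le C(1+r)^{-c}$. Therefore $\EE\int u_s^2\le L^{1-c}$.

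By Eq.~(\ref{sumrule}) and Markov's inequality, with probability $1-O(L^{-c})$ we have $\sqrt L|m_s|\ge1-\delta/2$ throughout $I_0\cup I_1$. Since $m_s$ is continuous, it then keeps one sign there.

For a cluster $\mathcal C$ meeting the spine, let $\sigma_{\mathcal C}$ be its sign and $\mu(\mathcal C)$ the average of its $2M$ masses on $I_0$ and $I_1$. Apply Eq.~(\ref{conc}) given $s$, with $Y'$ the conditional expectation given $s$ and $\omega$. It shows that
\begin{equation}
\Big|\sum_{\mathcal C}\sigma_{\mathcal C}\,\mu(\mathcal C)\Big|\ge1-\delta \label{signs}
\end{equation}
with probability $1-O(L^{-c})$. So with probability $1-O(L^{-c})$, the configuration $\omega$ is regular on $I_0$ and $I_1$, and Eq.~(\ref{signs}) holds for more than half of the choices of signs.

Fix such an $\omega$ and split its spine clusters into two families, with signed sums $X$ and $X'$. For some choice of signs, both $|X+X'|$ and $|X-X'|$ are at least $1-\delta$. So one family has total $\mu$ at least $1-\delta$, and by regularity the other has at most $2\delta$. Moving the clusters from one family to the other one at a time, we find a cluster with $\mu\ge1-3\delta$. Each of its masses is at least $2M(1-3\delta)-(2M-1)(1+\delta)\ge3/4$. \epf

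\subsection{Boundary field produced by the good boxes}

Take a free sample of $\mathcal B_j$. If it is good, choose by a fixed rule a set $\theta_j\subset I_j$ of length exactly $\frac34\tau L^{-1/2}$ during which the end of a given arm lies in the doubly heavy cluster. If it is bad, let $\theta_j$ be empty. We call $\theta_j$ a {\it trace}. Put
\begin{equation}
\eta=\lambda^{-4},\qquad k=4\lceil\lambda^2\rceil.
\end{equation}
A {\it trace field} in a window $W$ is $f=\eta\sum_j1_{\theta_j}$. The traces are independent, and $j$ runs over the indices with $I_j\subset W$ in one residue class modulo $k$.

For large $L$, Lemma 4 gives $\EE|\theta_j|\ge\frac38\tau L^{-1/2}$. Points of a trace are connected to the spine, so Eq.~(\ref{three}) applies to them with $n=L$. Let $f_j=\eta1_{\theta_j}$ act on a chain of $n\ge L$ spins. Since $K_n\le K_L$ and $\int_0^\tau K_L\le C\lambda^3$,
\[
\EE\int f_j\,\Lambda[f_j]\le C\eta^3\lambda^6\,\tau L^{-1/2}.
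\]
As $\eta^2\lambda^6\to0$, it follows that
\begin{equation}
\EE\int f_j\,e^{-2\Lambda[f_j]}\ge c\,\eta\tau L^{-1/2}. \label{palm}
\end{equation}

The next lemma shows that a trace field acts like a frozen spin, up to powers of $\lambda$.

\stmt{Lemma 5}{\it Let a trace field act on a chain of $n$ spins, with $L\le n\le L^2$.

(i) At distance $r$ from the ends of $W$, one has $\EE u(t)\le\lambda^C\sqrt{L/\min(n,r)}$.

(ii) There is $C_1$ such that the following holds if $n\ge L\lambda^{C_1}$ and $|W|\le4n\ln^3n$. With probability at least $1/2$, $m(t)\ge0.9\,n^{-1/2}$ for all $t$ at distance at least $n\ln^2n$ from the ends of $W$.

(iii) In case (ii), let the trace field couple a ghost $g'$ to one end of the chain. Let one independent trace, at distance at least $n\ln^2n$ from the ends of $W$, couple a ghost $g$ to the other end with strength $\eta$. Then $\EE\langle gg'\rangle\ge c\lambda^{-1}\sqrt{L/n}$.}

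\pf (i) Shortening the chain increases $u$, so we may assume $r\ge3n$. We may also assume $n\ge10k\tau$, since otherwise the bound exceeds $1$.

Consider first the window $[-n,n]$. Equation (\ref{linear}) gives $\EE\int_{-n/2}^{n/2}fu\le C\sqrt n$. This range contains at least $cn/(k\tau)$ intervals of the residue class. So one of them satisfies
\begin{equation}
\EE\int f_ju\le Ck\tau n^{-1/2}. \label{onej}
\end{equation}
Let $f_0=f-f_j$. The function $u[f_0]$ takes a constant value $u_0$ between $I_{j-k}$ and $I_{j+k}$, and $u_0$ is independent of $\theta_j$. Each trace has length at most $\tau L^{-1/2}$, so on $I_j$
\[
\Lambda[f]-\Lambda[f_0]-\Lambda[f_j]\le C\eta^2\frac{\tau^2}L\sum_{1\le q\le 2n/(k\tau)}\Big(\frac1{qk\tau}+\frac1n\Big)\le1.
\]
Lemma 2(i) and Eq.~(\ref{palm}) then give $\EE\int f_ju\ge c\,\eta\tau L^{-1/2}\,\EE u_0$. Comparing with Eq.~(\ref{onej}), we obtain $\EE u_0\le Ck\eta^{-1}\sqrt{L/n}$.

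Translate this window by a multiple of $k\tau$ so that $t$ falls between the images of $I_{j-k}$ and $I_{j+k}$. The translated window lies in $W$, so (T2) gives $\EE u(t)\le\EE u_0$.

(ii) By (i), $\EE\int_Wu^2\le\EE\int_Wu\le\lambda^C\sqrt{Ln}$. Apply Markov's inequality and Eq.~(\ref{sumrule}), noting that $m\ge0$.

(iii) Combine (ii) with Eqs.~(\ref{link}) and (\ref{palm}). \epf

\subsection{Renormalization rule}

\stmt{Lemma 6}{\it For large $L$ and $2L\lambda^{C_1}\le L'\le L^2$,}
\begin{equation}
\varepsilon(L')\le\lambda^C\Big(\frac L{L'}\Big)^{M/2-1}\varepsilon(L)+C\Big(\frac{L'}L\Big)^2\varepsilon(L)^2+\text{negligible}. \label{rule}
\end{equation}

\pf Write $\tau'=\tau_{L'}$ and $W_x=[-x\tau',(2+x)\tau']$, so that the large box has window $W_1$. Split it into the inner star, with arms of $L$ spins, and $M$ outer chains of $n=L'-L$ spins. The conditional probability that the large box is bad is a decreasing function of the inner configuration $\omega$. By (T1) we may therefore sample $\omega$ from the free measure of the inner star.

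The inner star contains at most $CL'/L$ small boxes. We discard the negligible event that some interval is irregular. We also discard the event that two non-overlapping boxes are bad, which by (T1) costs the second term of Eq.~(\ref{rule}).

Suppose now that a box $\mathcal B_j$ with window in $W_{1/2}$ is bad. All boxes $\mathcal B_l$ with $|l-j|\ge4$ are then good. In $W_{3/4}$, the heavy clusters $\mathcal C_l$ with $l\le j-4$ coincide, and we call this cluster $g_-$. Those with $l\ge j+4$ coincide as well, and we call that cluster $g_+$.

For this fixed $j$, couple $\omega$ with smaller independent free samples on the boxes $\mathcal B_l$, $l\in j+4\mathbb Z$. The sample on $\mathcal B_j$ is bad whenever $\mathcal B_j$ is bad in $\omega$. The traces of the other samples lie in $g_-$ or $g_+$, because a heavy cluster of a sample is part of a heavy cluster of $\omega$. For $1\le q<k/4$, let $f_{p,q}$ be the trace field in $W_{3/4}$ formed on arm $p$ by the class $j+4q+k\mathbb Z$. Fields with different $q$ are independent of each other and of the sample on $\mathcal B_j$.

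By (T1), the outer configuration dominates $M$ chains in $W_{3/4}$ with fields $f_p=\sum_qf_{p,q}$, attached to a ghost $g_-$ before time $j\tau$ and to a ghost $g_+$ afterwards. Identifying the two ghosts changes the number of clusters by at most one. So every probability is at most twice its value in the model with one ghost, where the chains are independent. The large box is good unless one of two events occurs.

{\it No chain joins $g_-$ to $g_+$.} By (T2), this has probability at most
\[
2\prod_pu[f_p](j\tau)\le2\prod_pu[f_{p,p}](j\tau).
\]
The factors on the right are independent. By Lemma 5(i), the contribution of this event for a given $j$ is at most $\varepsilon(L)\lambda^C(L/L')^{M/2}$. The sum over $j$ is the first term of Eq.~(\ref{rule}).

{\it The clusters of the ghosts together have mass below $3/4$, at scale $L'$, on some arm and one of the two central intervals.} For each $p$, the conclusion of Lemma 5(ii) holds for at least one $q$, except with probability $2^{1-k/4}$. Since $m[f_p]\ge m[f_{p,q}]$, Eq.~(\ref{conc}) shows that this event is negligible.

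Finally, suppose that no box with window in $W_{1/2}$ is bad. The same construction in $W_{1/4}$ has a single ghost, and only the second event can occur. \epf

\subsection{Solution of the flow}

Let $\gamma=M/2-1$, and choose $0<\zeta\le1$ with $\zeta(\gamma+2)\le c_0$. Given $L'$, take $L=\lceil L'^{1/(1+\zeta)}\rceil$. Lemma 4 gives $(L'/L)^2\varepsilon(L)\le(L/L')^\gamma$, so the second term of Eq.~(\ref{rule}) is absorbed in the first. The quantity $y(L)=\max(1,L^\gamma\varepsilon(L))$ therefore satisfies
\[
y(L')\le(\ln L')^Cy(L).
\]
A bounded length is reached after $O(\ln\ln L')$ steps. This proves Eq.~(\ref{eps}).

\section{Upper bound on the gap of the network}\label{s:up}

By (T1) and Eq.~(\ref{gap}), we may raise the junction fields to a common $h_*$, lower the junction couplings to a common $J_*$, and delete bonds. Let $L=\lfloor N/(\ln N)^{C_1+1}\rfloor$. We keep the star with arms of $L$ spins around each junction. On each edge of a spanning tree of the junctions we also keep the middle chain of $n=N-2L$ spins. As before, we may sample the stars independently from their free measures, and then sample the middle chains given the stars.

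Divide time into periods $V_a=[a\Theta,(a+1)\Theta]$, $0\le a\le A$, with $A\le N^z$. Each period consists of $R=\lceil\lambda^{C_2}\rceil$ windows of length $4n\ln^3n$, where $C_2$ is fixed below. Except with negligible probability, all intervals of all stars are regular. We need two further events.

{\it (a) For each $a<A$, some star has no bad box meeting $V_a\cup V_{a+1}$.} The stars are independent. By Eq.~(\ref{eps}), the probability of failure is at most
\begin{equation}
A\prod_v\frac{3\Theta}\tau\,\varepsilon_v(L)\le A\,N^{1-z}e^{C_3(\ln\ln N)^2}. \label{faila}
\end{equation}

{\it (b) Each period contains a window that meets no bad box, and in which the heavy clusters of all the stars are connected to each other.} To prove this, couple each star with smaller independent free samples on the boxes with indices in $4\mathbb Z$. Number the tree edges by $q$, and assign to edge $q$ the residue class $4q+k\mathbb Z$. In a window $W$, this class supplies a trace field at one end of the middle chain and a single central trace at the other end. Let $\pi_W$ be the product over the tree edges of the corresponding values of $\langle gg'\rangle$.

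The $\pi_W$ are independent and lie in $[0,1]$. Different edges use different samples, so Lemma 5(iii) gives $\EE\pi_W\ge\lambda^{-C}$. Choose $C_2$ so that $\sum_W\EE\pi_W\ge4\lambda^2$ in each period. By the Chernoff bound, $\sum_W\pi_W\ge2\lambda^2$ except with negligible probability.

For one star and one residue class modulo $4$, the probability that at least $\lambda$ bad boxes meet a given period is at most $(\lambda^CL^{-c_0})^\lambda$. So, except with negligible probability, at most $C\lambda$ windows of the period meet a bad box. In each other window, all the traces of a star belong to one heavy cluster. Given the stars and the samples, (T1) shows that these windows link all the stars at least as often as independent trials with success probabilities $\pi_W$. Hence (b) fails in a given period with conditional probability at most $e^{-\lambda^2}$, which is negligible.

Event (a) provides, for each $a<A$, a cluster that spans $V_a\cup V_{a+1}$. Event (b) connects the clusters of $a$ and $a+1$ inside $V_{a+1}$. We take
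\[
A=\Big\lfloor\tfrac14N^{z-1}e^{-C_3(\ln\ln N)^2}\Big\rfloor,
\]
which tends to infinity because $z\ge3/2$. Then Eq.~(\ref{faila}) gives $\PP(\Theta\leftrightarrow A\Theta)\ge1/2$. By Eq.~(\ref{gap}),
\begin{equation}
\Delta_N\le\frac{\ln(2\mathcal N^2)}{(A-1)\Theta}\le N^{-z}e^{C(\ln\ln N)^2}.
\end{equation}

\section{Lower bound on the gap of the network}\label{s:low}

By monotonicity we may now raise all junction couplings to a common $J^*\ge1$. We say that a region is {\it severed} if no path inside it joins the times $-N$ and $N$.

\subsection{Severing one star}

\stmt{Lemma 7}{\it Consider a star with $M\ge3$ arms of $N$ spins in the window $[-N,N]$, with the two time boundaries wired together. It is severed with probability at least $cN^{1-M/2}(\ln N)^{-1/2}$.}

\pf For $p\ge2$, let $S_p$ be the set of times at which a dual path in arm $p$ joins the side of the spine to the free end. Let $S=\bigcap_{p\ge2}S_p$. By (T1), the sets $S_p$ dominate independent copies sampled with the spine wired.

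With the spine wired, the dual of an arm is a chain of $N$ spins with free time boundaries. The free end becomes a ghost $g'$, coupled to it by a unit field. The dual spin next to the spine has transverse field $J^*$. Call its magnetization $m'(t)$, so that $\PP(t\in S_p)=m'(t)$ for the independent copies. Since $J^*\ge1$ only lowers correlations, the bound $m'\le N^{-1/2}$, Eq.~(\ref{three}) and Lemma 2 remain valid.

We claim that $\int m'\ge c\sqrt N$. Remove the spin with field $J^*$ and lower the unit field to $f=N^{-1/2}$. Then $\Lambda[f]\le C$, so $u\ge c$ by Lemma 2(i), and Eq.~(\ref{linear}) gives $\int m\ge c\sqrt N$ for the shortened chain. Now restore the spin. Given the rest, consider the event that its line has no cut in $[t,t+1]$ and has a bridge there to the cluster of $g'$. Its probability is at least $c$ times the length of that cluster on the neighbouring line in $[t,t+1]$. Thus $m'(t)\ge c\int_t^{t+1}m$, which proves the claim. Jensen's inequality gives
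\[
\int m'^M\ge cN^{1-M/2}.
\]

Condition on the arms $p\ge2$. Lower the rate of cuts on the spine to $\eta'1_S$, where $\eta'$ is at most the junction field. This makes severing less likely. No path in an arm $p\ge2$ can pass from before a time of $S$ to after it, so these arms add no connection that the spine does not already provide. What remains is the planar system formed by the spine and arm $1$. Its dual has a second ghost $g$, coupled by the field $\eta'1_S$, and the star is severed exactly when $g$ is connected to $g'$.

Average Eq.~(\ref{link}) over the independent $S_p$ and use Eq.~(\ref{three}). The probability of severing is at least
\[
\eta'\int m'^M-C\eta'^3N^{1-M/2}\int_0^{2N}\!\!\int_0^{2N}\big[K_N(t_1)+K_N(t_2)\big]^{M-1}K_N(t_1+t_2)\,dt_1dt_2.
\]
Since $M-1\ge2$, the double integral is at most $C\ln N$. Take $\eta'$ to be a small constant times $(\ln N)^{-1/2}$. \epf

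\subsection{Severing the network}

Condition on an arbitrary configuration outside $|t|\le2N$. On each edge whose two ends are junctions, ask for three dual paths. Two of them cross the slab $|t|\le N$ in the time direction, within the sites $[N/4,N/3]$ and $[2N/3,3N/4]$. The third crosses the sites $[N/4,3N/4]$ in the space direction, inside the slab. By (T5) and FKG, all these paths exist with probability at least $c$.

Reveal the clusters of the slab that meet the middle lines of these edges. With probability at least $c$, they stay in the middle halves of the edges and none of them joins the two time boundaries. The rest of the slab then has a free boundary along the revealed set. It splits into regions, one per junction, each contained in a star of the kind treated in Lemma 7. By (T1), the whole slab is severed with conditional probability at least
\[
Q=c\prod_v\frac{N^{1-M_v/2}}{\sqrt{\ln N}}=\frac{c\,N^{1-z}}{(\ln N)^{n_{\rm jun}/2}}.
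\]
This bound is uniform in the outside configuration, so $\PP(0\leftrightarrow t)\le(1-Q)^{\lfloor t/4N\rfloor}$. Equation (\ref{gap}) gives $\Delta_N\ge Q/4N$, which completes the proof of the Theorem.

\section{Conclusion}\label{s:end}

Up to factors $N^{o(1)}$, a junction of degree $M_v$ is severed during a time $N$ with probability $N^{1-M_v/2}$. The order of a network is reversed only when all its junctions are severed at about the same time. Multiplying these probabilities gives $z=n_{\rm loop}+n_{\rm end}/2$, with two consequences.

(i) The star has $n_{\rm loop}=0$ and $n_{\rm end}=M$, and the watermelon has $n_{\rm loop}=M-1$ and $n_{\rm end}=0$. The exponents $M/2$ and $M-1$ of \cite{monthus} are therefore exact for all $M\ge3$ and all positive junction parameters. This includes the homogeneous case, where a strong-coupling expansion has no small parameter.

(ii) The exponent does not depend on how the junctions are arranged. Every tree with $M$ free ends has $z=M/2$, a ring with one tail has $z=3/2$, and the tetrahedron has $z=3$.

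Each renormalization step loses a power of the logarithm, so the proof does not decide whether $N^z\Delta_N$ converges. We expect that it does, with a limit depending on the junction parameters.

\end{document}
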